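# Exact scaling of the two critical couplings in the classical $\phi^4$ lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical $\phi^4$ lattice of $N$ sites is studied with its energy initially in the lowest Fourier mode. Simulations by Wang, Zhang and Hu showed a lower and an upper critical coupling, fitted by $N^{-3.82}$ and $N^{1.92}$, and left these exponents unexplained. We locate the two transitions by the onset of energy exchange between sites and between modes, and prove that the exponents are exactly $-4$ and $2$. The bounds are two-sided and hold for every sufficiently small perturbation of the initial momenta. They depend only logarithmically on the observation time, because beyond either transition the nonequilibrium state lives for a time exponential in a power of the scaled coupling.

## I. INTRODUCTION

The Fermi–Pasta–Ulam experiment [1] showed that a nonlinear lattice can stay far from equipartition for a very long time. A basic question since then has been where this behavior ends, and how the boundary moves with the number of particles. We study it for the $\phi^4$ ring

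$$H=\sum_{i=1}^N\Big(\frac{p_i^2}{2}+\frac{\mu(q_{i+1}-q_i)^2}{2}+\frac{q_i^4}{4}\Big),\qquad q_{N+1}=q_1, \tag{1}$$

with the first-mode initial condition

$$q_i=0,\qquad p_i=A\sin(2\pi i/N)+\sigma_i . \tag{2}$$

Here $A=2\sqrt{\overline E}$ fixes the energy per site, and the small numbers $\sigma_i$ break the symmetries. We set $A=1$. The general case follows on replacing $\mu,\sigma_i,t$ by $\mu/A,\ \sigma_i/A,\ \sqrt A\,t$.

The sites decouple as $\mu\to0$, and the modes decouple as $\mu\to\infty$. Wang, Zhang and Hu [2] found numerically a transition near each limit, at $\mu_1\propto N^{-3.82}$ and $\mu_2\propto N^{1.92}$. They associated the first with energy sharing among sites and the second with energy sharing among modes, and left the derivation of the exponents open.

Rigorous results exist near both limits, but none that we know gives these laws. At weak coupling, Wayne [3] constructed invariant tori for short-range chains, and De Roeck and Huveneers [4] proved slow energy transport in equilibrium for related models. Neither result covers a prescribed smooth profile. The closest work is that of Bambusi and Giorgilli [5], on rotor chains in states with finitely many frequencies. For (2) the number of frequencies grows with $N$.

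At strong coupling, exponential stability near the fundamental mode is known for nonlinear strings with fixed ends [6,7]. We borrow from those papers the use of the averaged nonlinearity as a Lyapunov function. On the ring this is not sufficient, because the mean displacement has no linear frequency and could absorb the quartic energy. Normal forms for Klein–Gordon lattices such as [8] use a mass term, which (1) lacks.

In this paper we prove

$$\frac{c}{N^4\ln T}\le\mu_1\le\frac{C}{N^4},\qquad cN^2\le\mu_2\le CN^2\ln^2T, \tag{3}$$

where $T$ is the observation time in the natural unit of each transition. Section II gives an averaging lemma. Sections III and IV treat the site energies and the mode energies. Section V defines $\mu_1,\mu_2$ and deduces (3), and Sec. VI discusses what remains open.

Throughout, $c$ and $C$ are positive constants independent of $N,\mu,T,\sigma$, and $N\ge N_0$ with $N_0$ a large constant.

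## II. AVERAGING ANALYSIS

We need one-phase averaging with constants independent of the dimension. The method is that of Neishtadt, Lochak and Bambusi [9–11]. We prove a version that allows a variable frequency and an external force.

Let $\mathbb R^n$ carry a constant Poisson bracket $\{f,g\}=df(X_g)$ and a norm, extended to $\mathbb C^n$, with $\|X_f\|\le\beta\|df\|$. Suppose the flow $\varphi^s$ of a Hamiltonian $L$ consists of affine isometries that preserve a set $D\subset\mathbb R^n$. Let $D_\rho$ be the complex $\rho$-neighborhood of $D$. Functions are holomorphic and real on real points. Call $f$ *invariant* if $f\circ\varphi^s=f$ for all $s$, and put $\bar f=\frac1{2\pi}\int_0^{2\pi}f\circ\varphi^s\,ds$.

**Lemma 1.** *Let $h$ and $\Omega$ be invariant, $X_h=\Omega X_L+Z$, and $f\circ\varphi^{2\pi}=f$. Suppose that on $D_1$*

$$|\Omega|\ge\Omega_0,\quad \|Z\|\le\gamma,\quad |f|\le\eta,\qquad (\gamma+\beta\eta)/\Omega_0\le\kappa ,$$

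*where $\kappa$ is below an absolute constant. Then there is an invariant $g$ with $|g-\bar f|\le C\kappa\eta$ on $D_{1/2}$ and the following property. For every curve $z(t)\in D$ with $\dot z=X_{h+f}(z)+\mathcal F$, there is a real curve $\zeta(t)$ with*

$$\|\zeta-z\|\le C\kappa,\qquad \dot\zeta=X_{h+g}(\zeta)+\tilde{\mathcal F},\qquad \|\tilde{\mathcal F}\|\le2\|\mathcal F\|+C\beta\eta\, e^{-c/\kappa}.$$

*The constants are absolute.*

*Proof.* Suppose $h_n,f_n,Z_n$ satisfy the hypotheses on $D_\rho$, with bounds $\eta_n,\gamma_n$. Put

$$\chi=\frac1{2\pi\Omega}\int_0^{2\pi}s\,(f_n-\bar f_n)\circ\varphi^s\,ds .$$

Then $|\chi|\le2\pi\eta_n/\Omega_0$ and $\{\chi,h_n\}=f_n-\bar f_n+d\chi(Z_n)$. If $\Phi^t$ is the flow of $\chi$, we obtain $(h_n+f_n)\circ\Phi^1=h_{n+1}+f_{n+1}$ with $h_{n+1}=h_n+\bar f_n$ and

$$f_{n+1}=\int_0^1\Big(\{tf_n+(1-t)\bar f_n,\chi\}-d\chi(Z_n)\Big)\circ\Phi^t\,dt .$$

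Periodicity is preserved, since $\Phi^t$ commutes with $\varphi^{2\pi}$.

By Cauchy's estimate, $\Phi^t$ moves points of $D_{\rho-2\delta}$ by at most $2\pi\beta\eta_n/(\Omega_0\delta)$, provided this is at most $\delta$. On that domain we may take

$$\eta_{n+1}=\frac{2\pi\eta_n}{\Omega_0\delta}\,\gamma_{n+1},\qquad \gamma_{n+1}=\gamma_n+\frac{\beta\eta_n}{\delta}.$$

One step with $\delta=1/8$ gives $\eta_1\le C\kappa\eta$ and $\gamma_1\le C\kappa\Omega_0$. Now make $m=\lfloor c/\kappa\rfloor$ steps with $\delta=1/(8m)$. As long as $\eta_n$ is halved at each step,

$$\sum_{n\ge1}\beta\eta_n/\delta\le Cm\kappa^2\Omega_0 .$$

For small $c$ this gives $\gamma_{n+1}\le C\kappa\Omega_0$, then $\eta_{n+1}\le\eta_n/2$, and also the proviso on the displacement. So the induction closes.

The composed map $\Phi$ satisfies $\|\Phi-\mathrm{id}\|\le C\kappa$ on $D_{1/2}$. It transforms $h+f$ into $h+g$ plus a remainder of size $2^{-m}\eta_1$, where $g=\sum\bar f_n$. On $D_{1/4}$ we have $\|d\Phi-1\|\le1/2$. Hence $\Phi(\zeta)=z$ has a unique solution near each $z\in D$, and $\tilde{\mathcal F}$ is $d\Phi^{-1}\mathcal F$ plus the vector field of the remainder. ∎

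## III. SITE ENERGIES AT SMALL COUPLING

Let $E_i=p_i^2/2+q_i^4/4$ and $P_i=\sqrt{2E_i}$. We say that two neighbors *overlap* by time $t$ if the intervals $P_i([0,t])$ and $P_{i+1}([0,t])$ intersect. Overlap is necessary for the two oscillators to visit the same region of phase space, that is, for measure synchronization [12]. The notion involves no adjustable tolerance.

**Theorem 1.** *Let $N$ be a multiple of 4, $|\sigma_i|\le N^{-5/2}$, and $\lambda=\mu N^4$.*

*(a) If $3\le T\le N^{1/3}$ and $\lambda\le c/\ln T$, then*

$$\big|P_i(t)-|\sin(2\pi i/N)|\big|\le N^{-2}\quad\text{for all } i \text{ and } 0\le t\le N^2T. \tag{4}$$

*No two neighbors overlap by time $N^2T$.*

*(b) If $C\le\lambda\le N$, two neighbors overlap by time $N^2$.*

We first remove the fast oscillation. Let $S$ solve $S''=-S^3$ with $S(0)=0$, $S'(0)=1$. It has zero mean and a period $\Theta$, and it is analytic in a strip. Where $P_i>0$, write

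$$a_i=\sqrt{P_i},\qquad q_i=a_iS(\theta_i),\qquad p_i=a_i^2S'(\theta_i).$$

With $F_i=\mu(q_{i+1}+q_{i-1}-2q_i)$, the equations of motion become

$$\dot a_i=\frac{S'(\theta_i)F_i}{2a_i},\qquad \dot\theta_i=a_i-\frac{S(\theta_i)F_i}{2a_i^2}. \tag{5}$$

The bound $|\dot P_i|\le|F_i|$ holds almost everywhere, even if $P_i$ vanishes.

Define $G(\phi)=-\langle S(\theta)S(\theta+\phi)\rangle$, the average being over $\theta$. Then $G'(\phi)=\langle S'(\theta)S(\theta+\phi)\rangle$ is odd, and $G''(0)=\langle S'^2\rangle>0$.

**Lemma 2.** *Suppose that $a_k>0$ and $a_j\le Ca_k$ whenever $|j-i|\le2$ and $|k-i|\le1$. Suppose also that $|P_{i\pm1}-P_i|\le\ell$, where $\ell\ge\mu$. Then $\dot\theta_k=a_k+O(\mu/a_i)$ for $|k-i|\le1$, and there is $b_i=a_i+O(\mu/a_i)$ with*

$$\dot b_i=\frac\mu2\big[G'(\theta_{i+1}-\theta_i)-G'(\theta_i-\theta_{i-1})\big]+O(\mu\ell/P_i). \tag{6}$$

*Proof.* The first claim follows from (5). Since $a_{i\pm1}/a_i=1+O(\ell/P_i)$,

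$$\dot a_i=\frac\mu2S'(\theta_i)\big[S(\theta_{i+1})+S(\theta_{i-1})-2S(\theta_i)\big]+O(\mu\ell/P_i).$$

The main term of (6) is the average of the main term here under a common shift of the three angles. Their difference is therefore $\frac\mu2(\partial_1+\partial_2+\partial_3)U$ for a smooth periodic function $U(\theta_{i-1},\theta_i,\theta_{i+1})$. Take $b_i=a_i-\mu U/(2a_i)$, and use $\dot\theta_k/a_i=1+O(\ell/P_i)$ and $\dot a_i=O(\mu)$. ∎

*Proof of Theorem 1(a).* Let $d_i$ be the distance from $i$ to the nearer of the antinodes $N/4$ and $3N/4$. Put

$$\bar P_i=\cos(2\pi d_i/N)=|\sin(2\pi i/N)|,\qquad \bar a_i=\bar P_i^{1/2},\qquad \ell_i=(d_i+1)/N^2 .$$

The gaps $|\bar P_{i\pm1}-\bar P_i|$ are comparable to $\ell_i$ and are at least $8/N^2$. Thus (4) excludes overlap.

Set $r=c_1/\ln T$ with $c_1$ small, assume $\lambda\le r$, and let $W=\lfloor N^{2/5}\rfloor$. We work on the largest initial subinterval of $[0,N^2T]$ on which (4) holds. We will show that $|P_i-\bar P_i|\le CrN^{-2}$ there, with $C$ independent of $c_1$. For small $c_1$ this improves (4), which then holds on the whole interval.

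*Sites near the nodes.* If $d_i\ge N/4-1$, then $|F_i|\le C\mu N^{-1/2}$. So $P_i$ changes by at most $C\lambda TN^{-5/2}$. At all other sites Lemma 2 applies with $\ell=C\ell_i$, and $a_i$ is comparable to $\bar a_i\ge cN^{-1/2}$.

*Sites with $W<d_i\le N/4-2$.* Put $\Delta=\bar a_{i+1}-\bar a_i$, so that $|\Delta|\ge c\ell_i/\bar a_i$. By (4),

$$\dot\theta_{i+1}-\dot\theta_i=\Delta+O(N^{-2}/\bar a_i)=\Delta\,(1+O(1/W)).$$

Hence $G'(\theta_{i+1}-\theta_i)=\Delta^{-1}\frac{d}{dt}G(\theta_{i+1}-\theta_i)+O(1/W)$, and likewise for the other bond. Integrating (6) and multiplying by $\bar a_i$ gives

$$|P_i(t)-P_i(0)|\le C\mu\Big(1+\frac1{\ell_i}+\frac tW+\frac{t\ell_i}{\bar a_i}\Big)\le\frac{C\lambda T}{WN^2}.$$

Since $T/W\to0$, this suffices.

*Sites near an antinode.* Label these sites by their signed distance $j$ from the antinode. For $|j|\le W+1$ put

$$s=\frac{\pi^2t}{N^2},\qquad \psi_j=\theta_j-t,\qquad Y_j=\frac{N^2}{\pi^2}(b_j-1)+j^2 .$$

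Since $\bar a_j=1-\pi^2j^2/N^2+O(j^4/N^4)$,

$$Y_j=\frac{N^2}{\pi^2}(a_j-\bar a_j)+O(N^{-2/5}). \tag{7}$$

Thus $Y_j=O(1)$, and the Euclidean norm of $Y(0)$ is $O(N^{-1/5})$. With $\phi_j=\psi_{j+1}-\psi_j$ and $\hat\lambda=\lambda/(2\pi^4)$, Lemma 2 gives

$$\frac{d\psi_j}{ds}=-j^2+Y_j+O\Big(\frac{\lambda}{N^2}\Big),\qquad \frac{dY_j}{ds}=\hat\lambda\big[G'(\phi_j)-G'(\phi_{j-1})\big]+O\Big(\frac{\lambda W}{N^2}\Big). \tag{8}$$

This is a chain of rotors whose unperturbed velocities $-j^2$ are integers. Its total coupling grows with $W$, so we subtract the forced oscillation. On the sites $|j|\le W$, with unit vectors $\mathbf e_j$, define

$$B(\psi)=\hat\lambda\sum_{j=-W}^{W-1}\frac{G(\phi_j)}{2j+1}\,(\mathbf e_{j+1}-\mathbf e_j).$$

Let $B^\partial$ be the corresponding contribution of the bonds $j=W$ and $j=-W-1$ to the sites $\pm W$. It has size $O(\lambda/W)$.

The Jacobian of $B$ is symmetric and has norm $O(\lambda)$. Because $\sum(2j+1)^{-2}<\infty$, there are constants $\delta_0,C_0$, independent of $W$, such that $|B|\le C_0\lambda$ for $|\mathrm{Im}\,\psi|\le\delta_0$. Here $|\cdot|$ is the Euclidean norm.

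Put $y=Y-B-B^\partial$. The unperturbed velocity of $\phi_j$ is $-(2j+1)$, so the $G'$ terms in (8) cancel. The pair $(\psi,y)$ then obeys Hamilton's equations for $h+f$, where

$$h=-\sum_jj^2y_j,\qquad f=\frac12\sum_j\big(y_j+B_j(\psi)\big)^2 ,$$

up to a force of Euclidean norm $C\lambda(W^{-1}+W^{3/2}N^{-2})\le C\lambda/W$.

Apply Lemma 1 with $L=\Theta h/2\pi$, the norm $\max(|\psi|/\delta_0,|y|/r)$, and $D=\{|y|\le Rr\}$, where $R=3C_0+7$. We have $Z=0$, $\beta=C/r$, $\eta=Cr^2$ and $\kappa=Cr$. The function $g$ is a first integral of $X_{h+g}$. For $s\le\pi^2T$ its change along $\zeta$ is therefore at most

$$Cr^2T\,(W^{-1}+e^{-c/r})\le r^2,$$

when $c_1$ is small and $N_0$ is large.

On real points, $(2\bar f)^{1/2}$ differs from $|y|$ by at most $C_0r$. Moreover $|g-\bar f|\le Cr^3$, and the passage to $\zeta$ moves $y$ by $O(r^2)$. It follows that

$$|y(s)|\le|y(0)|+(2C_0+5)r .$$

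Since $r\ge c_1/\ln N$, we have $|y(0)|\le(C_0+1)r$. So the curve never leaves $D$. Hence $|Y_j|\le Cr$ for $|j|\le W$, and (7) gives the required bound. ∎

*Proof of Theorem 1(b).* For $t\le N^2$, the bound $|\dot P_i|\le|F_i|$ shows that each $P_i$ changes by $O(1/N)$. So (6) holds near the antinode $N/4$ with error $O(\mu/N)$. Label the sites there by $j$ as before. Initially

$$\theta_j=0,\qquad a_j=1-\pi^2j^2/N^2+O(N^{-5/2})\qquad(|j|\le5).$$

Suppose there is no overlap by time $N^2$. Then $a_0(t)>a_1(0)$, and

$$a_{j+1}(0)<a_j(t)<a_{j-1}(0)\qquad(1\le j\le4). \tag{9}$$

The mirror inequalities hold for negative $j$.

For $m=1,2,3$ let $\chi_{\pm m}=\theta_{\pm m}-\theta_{\pm(m+1)}$. The absence of overlap and (9) give $-C\mu\le\dot\chi_{\pm m}\le CN^{-2}$, and

$$\sum_{m=1}^3\dot\chi_{\pm m}\ge a_{\pm2}(0)-a_{\pm3}(0)-C\mu\ge cN^{-2}.$$

Choose $c_2$ so small that, for $t\le c_2N^2$, all these angles stay in an interval around zero on which $\frac12G''(0)\le G''\le2G''(0)$. Then $\sum_mG'(\chi_{\pm m})\ge ct/N^2$.

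Let $M=\sum_{m=1}^3\sum_{|j|\le m}b_j$. The sum of the equations (6) telescopes:

$$\dot M=-\frac\mu2\sum_{m=1}^3\big[G'(\chi_m)+G'(\chi_{-m})\big]+O(\mu/N).$$

Thus $M$ has decreased by at least $c\lambda N^{-2}$ at time $c_2N^2$. But the lower bounds on the $a_j(t)$ allow a decrease of at most $CN^{-2}$. This is a contradiction when $\lambda$ exceeds a constant. ∎

## IV. MODE ENERGIES AT LARGE COUPLING

Put $x_j=2\pi j/N$. For $-N/2<k\le N/2$ define

$$Q_k=\frac1N\sum_jq_je^{-\mathrm ikx_j},\qquad \omega_k=2\sqrt\mu\,\sin\frac{\pi|k|}N,\qquad \mathcal E_k=\frac{|\dot Q_k|^2+\omega_k^2|Q_k|^2}2 .$$

The fraction of the energy in the first $K$ modes is $\Pi_K=\frac NH\sum_{1\le|k|\le K}\mathcal E_k$.

**Theorem 2.** *(a) If $3\le T\le N^{1/7}$, $|\sigma_i|\le cT^{-4}$ and $\mu\ge CN^2\ln^2T$, then $\Pi_1(t)\ge0.57$ for $0\le t\le T$.*

*(b) For every $K$ and $\delta>0$ there are $t_0,c'>0$ such that $\Pi_K(t_0)<\delta$ whenever $\mu\le c'N^2$, $|\sigma_i|\le c'$ and $N\ge1/c'$.*

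For part (a) we use an inequality for free waves. Let $w=(v_k,v_k')_{1\le|k|\le K}$ be the Fourier data of a real, mean-zero solution of $u_{\tau\tau}=u_{xx}$ on the circle. Let $m_n(w)$ be the average of $u^n$ over $x$ and $\tau$. Put

$$L_k=\tfrac12\big(|v_k'|^2+k^2|v_k|^2\big),\qquad L=\sum_kL_k,\qquad |w|^2=\sum_k2L_k/|k| .$$

The embedding $H^{1/2}\subset L^4$ gives $|m_n(w)|\le C|w|^n$ for $n\le4$. This is uniform in $K$ and remains true for complex data.

**Lemma 3.** *For real $w$, $\ m_4\le\frac{\pi^2}3Lm_2$ and $L_1+L_{-1}\ge(4m_2-L)/3$.*

*Proof.* Write $u=u_+(x+\tau)+u_-(x-\tau)$ with $u_\pm$ of mean zero. Put $A_\pm=\langle u_\pm'^2\rangle$ and $M_\pm=\langle u_\pm^2\rangle\le A_\pm$. Then

$$L=A_++A_-,\qquad m_2=M_++M_-,\qquad m_4=\langle u_+^4\rangle+\langle u_-^4\rangle+6M_+M_- .$$

The Cauchy–Schwarz inequality for the Fourier series gives $\max u_\pm^2\le\frac{\pi^2}3A_\pm$. Also $A_+M_++A_-M_-\le Lm_2-2M_+M_-$. The first claim follows because $2\pi^2/3>6$. The second follows from $m_2=\sum L_k/k^2$. ∎

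*Proof of Theorem 2(a).* Put $\varepsilon=N^2/(4\pi^2\mu)$, so that $\varepsilon\le c/\ln^2T$.

First suppose $\varepsilon\le c_3T^{-2}$, with $c_3$ small. Energy conservation gives $\max q-\min q\le C\sqrt\varepsilon$. Also $|\ddot Q_0|\le\max|q|^3$ and $|\dot Q_0(0)|\le cT^{-4}$. By continuity, $\max|q|\le\delta/T$ on $[0,T]$, where $\delta$ is as small as we wish if $c_3$ and $c$ are small. Then $(\mathcal E_1+\mathcal E_{-1})^{1/2}$ changes by $O(\delta^3)$, and the claim holds.

From now on $\varepsilon\ge c_3T^{-2}$. We may then assume $|\sigma_i|\le\varepsilon^2$. The quantity

$$\delta=\varepsilon+T\varepsilon^{-1}\big(N^{-1/2}+e^{-c/\sqrt\varepsilon}\big)$$

can be made arbitrarily small by the choice of the constants in the theorem, because $T^3N^{-1/2}\le N^{-1/14}$ and $\ln T$ is a small multiple of $\varepsilon^{-1/2}$.

*Reduction to low modes.* Set $\tau=t/\sqrt\varepsilon$ and $v=q/\sqrt\varepsilon$. The Fourier coefficients obey

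$$v_k''=-\nu_k^2v_k-\varepsilon^2(v^3)_k,\qquad \nu_k=\frac N\pi\sin\frac{\pi|k|}N\ge\frac{2|k|}\pi .$$

Take $K=\lfloor N^{1/2}\rfloor$. We retain $w$, as above, and the zero mode $\xi=v_0$, $y=v_0'/\varepsilon$. Energy conservation gives

$$L\le\tfrac14+O(\varepsilon^2+N^{-1}),\qquad \sum_{k\ne0}|v_k|\le C,\qquad \sum_{|k|>K}|v_k|^2\le CK^{-2}. \tag{10}$$

Initially $\xi=0$, $y=O(\varepsilon)$ and $w=w^0+O(\varepsilon^2)$, where $w^0$ is the data of $\sin x\sin\tau$. For this wave $m_2=1/4$, $m_3=0$ and $m_4=9/64$.

While $\xi$ is bounded, $(w,\xi,y)$ obeys Hamilton's equations for $L+f$ up to a force. Here $\{\xi,y\}=1/\varepsilon$ and

$$f=\varepsilon^2\Big[\frac{y^2}2+\frac14\Big\langle\Big(\sum_{|k|\le K}v_ke^{\mathrm ikx}\Big)^4\Big\rangle_x\Big].$$

In the norm $\max(|w|,|\xi|,|y|)$ the force is at most

$$C\big(K^{5/2}N^{-2}+\varepsilon/K\big)\le CN^{-1/2}.$$

The first term comes from $|k^2-\nu_k^2|\le Ck^4/N^2$, and the second from the modes above $K$, using (10). There is no aliasing, since $4K<N$.

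The average of $f$ along the flow of $L$ is $\varepsilon^2(y^2/2+V)$, where

$$V(\xi,w)=\tfrac14\xi^4+\tfrac32m_2\xi^2+m_3\xi+\tfrac14m_4 .$$

On $\mathcal W=\{w\text{ real}:|w|\le1,\ m_2\ge1/10\}$, the function $V$ has a unique minimum in $\xi$. Denote its position by $\xi_*(w)$ and its value by $V_0(w)$, and let $\omega_*=(3\xi_*^2+3m_2)^{1/2}$. These functions depend only on $(m_2,m_3,m_4)$, which ranges over a bounded set. By the implicit function theorem they extend boundedly, with $\omega_*$ bounded away from zero, to a complex neighborhood of $\mathcal W$ whose radius is independent of $K$. Let $R=1+\sup_{\mathcal W}|\xi_*|$.

We argue on the largest initial subinterval of $0\le\tau\le T/\sqrt\varepsilon$ on which $m_2\ge1/8$ and the curves lie in the two domains specified below. These conditions will be recovered with strict inequalities, so the subinterval is the whole interval.

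*First averaging.* Apply Lemma 1 with $h=L$ and $D=\{|w|\le1,\ |\xi|,|y|\le R\}$. Here $\beta=C/\varepsilon$, $\eta=C\varepsilon^2$ and $\kappa=C\varepsilon$. Then undo the rotation generated by $L$, which changes none of $|w|,m_n,\xi,y$. We obtain a curve $\zeta_1$, within $O(\varepsilon)$ of the original one up to this rotation, with

$$\zeta_1'=X_g(\zeta_1)+O(N^{-1/2}+e^{-c/\varepsilon}),\qquad g=\varepsilon^2\big(y^2/2+V\big)+O(\varepsilon^3). \tag{11}$$

Since $\|dg\|\le C\varepsilon^2$, the value of $g$ along $\zeta_1$ changes by $O(\varepsilon^2\delta)$.

*Second averaging.* In (11) the zero mode oscillates at a rate of order $\varepsilon$, whereas $w$ moves at a rate $O(\varepsilon^2)$. We show that the zero mode stays near its equilibrium, as in the theory of elliptic slow manifolds [13].

The time-one flow of $\varepsilon y\,\xi_*(w)$ shifts $\xi$ by $\xi_*$. The time-one flow of $-\frac\varepsilon2\xi y\ln\omega_*(w)$ rescales $\xi$ and $y$. Each moves $w$ by $O(\varepsilon)$. Their composition is a canonical map

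$$\Psi(w,\xi,y)=\big(w,\ \xi_*+\omega_*^{-1/2}\xi,\ \omega_*^{1/2}y\big)+O(\varepsilon),$$

holomorphic on a neighborhood of $\mathcal W\times\{0\}$ of fixed radius. Its derivative and that of its inverse are bounded. Taylor expansion gives

$$g\circ\Psi=\varepsilon^2\Big[V_0+\frac{\omega_*}2(\xi^2+y^2)+O(\xi^3)+\varepsilon\,U(w,\xi,y)\Big], \tag{12}$$

with $U$ bounded and holomorphic. Write this as $h_2+f_2$, where

$$h_2=\varepsilon^2\Big[V_0+\varepsilon U(w,0,0)+\frac{\omega_*}2(\xi^2+y^2)\Big].$$

Then $|f_2|\le C\varepsilon^{7/2}$ for $|\xi|,|y|\le2\sqrt\varepsilon$.

Apply Lemma 1 to $\Psi^{-1}(\zeta_1)$, with the rotation generated by $\varepsilon(\xi^2+y^2)/2$. Use the domain $\mathcal W\times\{\xi^2+y^2\le\varepsilon\}$ and the norm

$$\max\Big(|w|/\delta_1,\ \sqrt{(|\xi|^2+|y|^2)/\varepsilon}\Big),$$

with $\delta_1$ a small constant. Now $\Omega=\varepsilon\omega_*$, $\gamma=C\varepsilon^2$ and $\beta=C\varepsilon^{-2}$, so $\kappa=C\sqrt\varepsilon$.

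The averaged flow conserves $\xi^2+y^2$, and the time integral of the force is $O(\delta)$ in this norm. Initially $(\xi,y)=O(\varepsilon)$ in the new coordinates, because $\xi_*(w^0)=0$. Therefore

$$\sqrt{(\xi^2+y^2)/\varepsilon}\le C(\sqrt\varepsilon+\delta)<\tfrac12$$

along $\Psi^{-1}(\zeta_1)$. This, together with (10), keeps both curves strictly inside their domains.

*The first mode.* By (12) we now have $g=\varepsilon^2(V_0(w)+O(\varepsilon))$ along the motion. The near conservation of $g$ and the inequality $V_0\le V(0,w)$ give

$$m_4(w)\ge4V_0(w)\ge4V_0(w^0)-C\delta=\tfrac9{64}-C\delta .$$

By Lemma 3 and (10), $m_2\ge27/(16\pi^2)-C\delta>1/8$, which recovers the last condition. Lemma 3 then gives

$$\Pi_1\ge\frac13\Big(\frac{27}{\pi^2}-1\Big)-C\delta .$$

The first term equals $0.578\ldots$, so the claim follows. ∎

*Proof of Theorem 2(b).* Let $u(x,t)$ solve the uncoupled equation $u_{tt}=-u^3$ with $u(x,0)=0$ and $u_t(x,0)=\sin x$. It is smooth in $x$, and $u_t=\pm a^2S'(at)$ with $a=|\sin x|^{1/2}$.

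The Fourier series of $S'$ converges absolutely and has no constant term. Also $a$ is strictly monotone on each quarter of the circle. Taking $a$ as the integration variable, the Riemann–Lebesgue lemma shows that every spatial Fourier coefficient of $u_t$ tends to zero as $t\to\infty$. Choose $t_0$ so that the squared moduli of those with $|k|\le K$ sum to less than $\delta/4$.

Put $d_i=q_i-u(x_i,t)$ and

$$\mathcal D=\frac1N\sum_i\Big(\frac{\dot d_i^2+d_i^2+\mu(d_{i+1}-d_i)^2}2+\frac32u^2d_i^2+ud_i^3+\frac{d_i^4}4\Big).$$

The last three terms add up to at least $d_i^4/12$. On $[0,t_0]$, the function $u$ satisfies the lattice equation with an error $O(\mu/N^2)$. Differentiation therefore gives

$$\dot{\mathcal D}\le C(t_0)\big(\mathcal D+\mu^2/N^4\big),\qquad \mathcal D(0)\le\max_i\sigma_i^2 .$$

Hence $\mathcal D(t_0)\to0$ as $c'\to0$. So $\dot Q_k(t_0)$ tends to the $k$-th Fourier coefficient of $u_t$, and $Q_k(t_0)$ stays bounded. Since $\omega_k^2\le4\pi^2k^2c'$ and $H/N\to1/4$, the claim follows. ∎

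## V. SCALING BEHAVIORS OF THE TWO TRANSITIONS

The natural time unit of the lower transition is $N^2$, the order of the beat period of neighbors at an antinode. That of the upper transition is of order one. Accordingly we define

$$\mu_1(N,T)=\inf\{\mu>0:\text{two neighbors overlap by time }N^2T\},$$

$$\mu_2(N,T)=\sup\{\mu>0:\Pi_1(t)\le\tfrac12\text{ for some }0\le t\le T\}.$$

These definitions assume no monotonicity in $\mu$.

**Theorem 3.** *There is a constant $T_0$ such that (3) holds whenever $T_0\le T\le N^{1/7}$ and $|\sigma_i|\le N^{-5/2}$, with $N$ a multiple of 4 in the case of $\mu_1$. In particular, uniformly in such $T$ and $\sigma$,*

$$\frac{\ln\mu_1}{\ln N}\to-4,\qquad \frac{\ln\mu_2}{\ln N}\to2\qquad(N\to\infty).$$

*Proof.* The two parts of Theorem 1 give the bounds on $\mu_1$. Theorem 2(a) gives the upper bound on $\mu_2$, since $N^{-5/2}\le cT^{-4}$. Theorem 2(b), with $K=1$ and $\delta=1/2$, gives the lower bound when $T_0=\max(3,t_0)$. ∎

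For fixed $T$ and a general energy per site, the result reads

$$\mu_1\asymp\sqrt{\overline E}\,N^{-4},\qquad \mu_2\asymp\sqrt{\overline E}\,N^{2}.$$

The theorems can also be read as bounds on lifetimes. For fixed small $\mu N^4$ and all large $N$, no overlap occurs before time $N^2\exp(c/(\mu N^4))$. For fixed large $\mu/N^2$ and all large $N$, the first mode keeps most of the energy until time $\exp(c\sqrt\mu/N)$. A threshold measured in a finite run is thus insensitive to the length of the run.

The proofs identify the mechanisms. The lower exponent comes from the flatness of the profile at the antinodes. There neighboring frequencies differ by only $N^{-2}$, and they are to be compared with the resonance width $\sqrt\mu$. The upper transition occurs when the first-mode frequency $2\pi\sqrt\mu/N$ falls to the order of the on-site frequency.

For $N=64$ and $\overline E=1.25\times10^{-3}$, Ref. [2] reports the transitions near $\mu=6.9\times10^{-7}$ and $\mu=2.9$. These values correspond to $\hat\lambda\approx0.8$ and $\varepsilon\approx2.5$, so both scaled parameters are indeed of order one.

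## VI. CONCLUSION AND DISCUSSION

We have derived the size dependence of both critical couplings of the $\phi^4$ lattice for first-mode data. The fitted exponents $-3.82$ and $1.92$ are replaced by the exact values $-4$ and $2$, with two-sided bounds and exponential lifetimes outside the window.

Our critical couplings mark the onset of energy exchange. We do not prove a positive Lyapunov exponent or full equipartition between them, and these remain open. The theorems are asymptotic in $N$, with constants that we have not evaluated, so the comparison with $N=64$ is only a consistency check. Theorem 1 requires the noise to be small compared with the level spacing $N^{-2}$, whereas Theorem 2 allows noise independent of $N$.

Finally, we have not treated the single-site initial condition of [2]. Its lower threshold is close in nature to the breather problem studied in [14], and its upper threshold is still unexplained.
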